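\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathbb N}
\newcommand{\re}[1]{\xrightarrow{#1}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\Post}{\mathrm{Post}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\Down}{\mathrm{Down}}

\title{A B\"uchi--Landweber theorem for well-structured objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study games on finite graphs whose objective is given by a nondeterministic B\"uchi automaton with infinitely many states. We assume only that the automaton is well-structured: it is finitely branching and its transitions are monotone for a well-quasi-order, as for Petri nets and lossy channel systems.

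We prove that either Eve already wins for the language of a finite part of the automaton, or Adam wins for the language of the whole automaton. Hence these games are determined, Eve needs only finite memory, and the games she wins are recursively enumerable when the automaton is effective. This holds although the objectives can be $\Sigma^1_1$-complete. Casares and Ohlmann obtained finite memory from monotone well-quasi-ordered graphs that are universal for an objective. Our theorem shows that, over finite games, an automaton that merely recognises the objective is enough.

We derive a compactness theorem for prefix-independent $\omega$-regular objectives and several closure properties. We also settle the conjecture of Casares and Ohlmann that locally finite memory is preserved by intersection: it is false as stated, and true in the presence of a neutral letter.
\end{abstract}

\section{Introduction}

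\subsection{Context}

Two players, Eve and Adam, build an infinite path in a directed graph with coloured edges. Eve wins if the sequence of colours belongs to a given set $W$, the objective. B\"uchi and Landweber~\cite{BL69} proved that if the graph is finite and $W$ is recognised by a finite B\"uchi automaton, then one player has a finite-memory winning strategy, which can be computed. In terms of synthesis, a finite-state specification that has a controller has a finite-state controller. A central problem since then has been to find out which other specifications have this property.

\paragraph{Monotone graphs and memory.}
Extending work of Ohlmann~\cite{Ohl23} on positional objectives, Casares and Ohlmann~\cite{CO25a} related the memory of an objective to the antichains of its well-founded monotone universal graphs. When the antichains are finite, that is, when these graphs are well-quasi-ordered, Eve can win with finitely many memory states at each vertex. They call this \emph{locally finite memory}. It is the regime of objectives with several counters, such as conjunctions of energy objectives, where the memory depends on the game.

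\paragraph{From trees to words.}
Universality is a condition on trees: every tree whose branches belong to $W$ must be mapped into the graph. The image of a node cannot depend on the branch taken below it. A specification is usually given by something much weaker, an automaton that \emph{recognises} $W$. Each word of $W$ then has an accepting run, but the run may depend on the entire word.

For finite automata, determinisation bridges this gap. For infinite automata it is not available. B\"uchi automata with counters and no zero tests recognise $\Sigma^1_1$-complete languages~\cite{FS21}, whereas deterministic parity automata, even infinite ones, recognise only Borel sets. With one counter and zero tests, the determinacy of the resulting games is not provable in ZFC~\cite{Fin13}. This leads to the following question.

\begin{center}
\emph{Does a well-quasi-order on a nondeterministic automaton\\ suffice for finite memory?}
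\end{center}

\subsection{Contribution}

We answer the question positively for games on finite graphs.

\paragraph{Finite parts suffice.}
We consider finitely branching well-structured transition systems~\cite{ACJT96,FS01} with B\"uchi acceptance. Each finite set $F$ of states of such an automaton $\A$ defines a finite automaton $\A_F$ with a smaller language. For a Petri net, this amounts to discarding tokens beyond a fixed bound. Theorem~\ref{thm:main} states that in every finite game, either Eve wins for some $L(\A_F)$, or Adam wins for $L(\A)$.

Thus Eve's strategy may be non-computable, and each of its plays may be accepted by a different unbounded run, and still a single finite automaton suffices for another strategy. The theorem holds for every well-quasi-order and has no topological hypothesis. Its proof uses no determinacy theorem.

\paragraph{Examples and applications.}
In Section~\ref{sec:examples} we obtain a complete semi-algorithm for synthesis from well-structured specifications. This cannot be improved to a decision procedure. We show that every $\omega$-regular subset of $L(\A)$ is accepted by a finite part of $\A$, and that a countable family of prefix-independent $\omega$-regular objectives can be enforced as soon as each finite subfamily can. We also show that, over finite alphabets, every analytic objective with finite $\varepsilon$-memory in the sense of~\cite{CO25a} is well-structured.

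\paragraph{Counterexamples and closure properties.}
Section~\ref{sec:counter} shows that no hypothesis of the main theorem can be dropped. It also refutes the conjecture of~\cite[Section~6.2]{CO25a} that objectives with locally finite memory are closed under intersection. In Section~\ref{sec:closure} we prove that conjecture for objectives with a neutral letter. We also show that well-structured objectives are closed under union, intersection and projection.

\paragraph{Earlier work.}
For deterministic counter automata, the finite-memory conclusion is known from the study of multi-dimensional energy parity games~\cite{CRR14,AMSS13}. Bouyer, Le Roux and Thomasset~\cite{BLT22} obtain finite memory for $\Delta^0_2$ objectives whose residuals are well-quasi-ordered. Automata characterisations are known for positional prefix-independent $\Sigma^0_2$ objectives~\cite{OS26} and for bounded memory in Boolean combinations of $\Sigma^0_2$ sets~\cite{CO25b}, and Sun~\cite{Sun26} treats countable unions of positional prefix-independent $\Pi^0_3$ objectives. All these results concern low levels of the Borel hierarchy. To our knowledge, neither determinacy nor finite memory was known for nondeterministic B\"uchi Petri nets.

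On finite words, extracting a finite automaton from a well-structured system is the subject of the regular separability theorem of~\cite{CLM18}. Our proof borrows two older ideas. It tracks pairs of sets of states, as in Safra's construction~\cite{Saf88}. It also refines Adam's options in stages, each restarted finitely often, as in Davis's proof of $\Sigma^0_3$ determinacy~\cite{Dav64}.

\section{Preliminaries}

For a word $w=w_0w_1\dots$ we write $w[k,n)=w_k\dots w_{n-1}$.

\subsection{Games, strategies and memory}

Fix a set $C$ of colours. A \emph{graph} has edges $v\re c v'$ with $c\in C$, and every vertex has an outgoing edge. The \emph{label} of a path is its sequence of colours. A \emph{game} $\G$ is a graph with an initial vertex $v_0$ and a partition of its vertex set $V$ between Eve and Adam. It is \emph{finite} if it has finitely many vertices and edges. An \emph{objective} is a set $W\subseteq C^\omega$. It is \emph{prefix-independent} if $cw\in W\iff w\in W$ for all $c$ and $w$.

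As in~\cite{CO25a}, a \emph{strategy} for Eve is a graph $\Sigma$ with a map to $\G$ that preserves coloured edges, and with an initial state over $v_0$. If a state lies over a vertex of Adam, every edge leaving that vertex must lift to an edge leaving the state. The strategy is \emph{winning} for $W$ if all infinite paths from the initial state have labels in $W$. Strategies for Adam are defined symmetrically, and are winning if no such label is in $W$. We often describe a strategy by instructions that depend on the history, which corresponds to $\Sigma$ being a tree.

A strategy is \emph{locally finite} if finitely many states lie over each vertex. In a finite game this is the usual notion of a \emph{finite-memory} strategy. An objective has \emph{locally finite memory} if Eve has a locally finite winning strategy in every game, finite or not, that she wins.

\subsection{Well-structured automata}

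\paragraph{Well-quasi-orders.}
A quasi-order is a \emph{well-quasi-order} (wqo) if every infinite sequence $p_0,p_1,\dots$ has indices $i<j$ with $p_i\le p_j$. Every subset $Y$ of a wqo has a finite \emph{basis}: a finite $B\subseteq Y$ such that each element of $Y$ is above an element of $B$. Finite products of wqos are wqos.

A \emph{downset} is a downward closed set, and $\dn E$ is the downward closure of $E$. A downset is \emph{finitely generated} if it equals $\dn E$ for a finite set $E$ of \emph{generators}. By Higman's lemma~\cite{Hig52}, the finitely generated downsets of a wqo form a wqo under inclusion.

\paragraph{Automata.}
An \emph{automaton} $\A$ has a set $Q$ of states, an initial state $q_0$, and transitions $q\re c q'$, some of which are \emph{marked}. A run is \emph{accepting} if it takes marked transitions infinitely often. The language $L(\A)$ consists of the words with an accepting run from $q_0$. Languages of finite automata are called \emph{$\omega$-regular}.

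The automaton is \emph{well-structured} if $Q$ carries a wqo $\le$ such that the following hold.
\begin{itemize}
\item \emph{Finite branching.} For all $q$ and $c$ there are finitely many transitions $q\re c q'$.
\item \emph{Monotonicity.} If $q\le p$ and $q\re c q'$, then there is a transition $p\re c p'$ with $q'\le p'$, which is marked if $q\re c q'$ is marked.
\end{itemize}
An objective is \emph{well-structured} if it is the language of such an automaton.

The basic example is a \emph{B\"uchi VASS}, or labelled Petri net. Its states are pairs of a control state and a vector in $\N^d$. Each of finitely many rules reads a colour, changes the control state and adds a fixed vector of $\mathbb Z^d$, provided the result is nonnegative. Some rules are marked. Nets with resets or transfers and lossy channel systems are further examples~\cite{FS01}.

\paragraph{Finite parts.}
For $F\subseteq Q$, the automaton $\A_F$ has state set $F$. It has a (marked) transition $q\re c q'$ whenever $\A$ has a (marked) transition $q\re c p'$ with $q'\le p'$. The state $p'$ need not be in $F$. When we write $L(\A_F)$ we assume $q_0\in F$.

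By monotonicity, every run of $\A_F$ is dominated by a run of $\A$ that is marked at least at the same positions. Hence $L(\A_F)\subseteq L(\A)$. Also, a transition of $\A_F$ remains a transition, and keeps its mark, if we raise its source or lower its target within $F$.

\section{Main results}\label{sec:main}

We state the main theorem in Section~\ref{sec:statement} and prove it in Sections~\ref{sec:cones} to~\ref{sec:adam}.

\subsection{Statement of the results}\label{sec:statement}

\begin{thm}\label{thm:main}
Let $\A$ be a well-structured automaton and $\G$ a finite game. Exactly one of the following holds.
\begin{enumerate}
\item[(i)] Eve wins $\G$ for the objective $L(\A_F)$, for some finite $F\subseteq Q$.
\item[(ii)] Adam wins $\G$ for the objective $L(\A)$.
\end{enumerate}
\end{thm}

In case (i) the objective is $\omega$-regular, so Eve wins it with finite memory~\cite{BL69}. Since $L(\A_F)\subseteq L(\A)$, we get the following.

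\begin{cor}\label{cor:memory}
Finite games with well-structured objectives are determined. If Eve wins such a game, she has a finite-memory winning strategy.
\end{cor}

The same inclusion shows that (i) and (ii) exclude each other. We must therefore build a winning strategy for Adam when (i) fails.

Here is the idea. For each state reachable at some time in the play, Adam follows the set $S$ of its descendants, and the subset $S'$ of those reached through a recent marked transition. If Eve could repeatedly make $S'$ as useful to her as $S$, she would win with a finite part of $\A$ (Lemma~\ref{lem:gluing}). So Adam can eventually keep $S$ inside, and $S'$ outside, a fixed upward closed set. That set has a finite basis, so the difference between $S$ and $S'$ is always visible on a fixed finite set of states. Along an accepting run, this would contradict the well-quasi-order (Lemma~\ref{lem:cones}).

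Fix $\A$ and $\G$ for the rest of the section.

\subsection{Descendants along a run}\label{sec:cones}

Let $\D$ be the wqo of finitely generated downsets of $Q$. Let $F$ be a finite subset of $Q$, or $Q$ itself. For $S\in\D$ and $y\in C^*$ put
\[
\Post_F(S,y)=\dn\{q'\mid \A_F\text{ has a path labelled $y$ from a state of $S\cap F$ to $q'$}\}.
\]
Define $\Post^+_F(S,y)$ in the same way, using only paths with at least one marked transition. We omit the subscript when $F=Q$. These sets belong to $\D$. For $F=Q$ this is because they are generated by the endpoints of the corresponding paths of $\A$ from the generators of $S$, and there are finitely many such paths.

Since targets of transitions can be lowered, the downward closure adds no states of $F$:
\begin{equation}\label{eq:paths}
\text{each state of $\Post_F(S,y)\cap F$ ends a path of $\A_F$ labelled $y$ from $S\cap F$.}
\end{equation}
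The same holds for $\Post_F^+$, with a path that contains a marked transition.

Given a run $q_0\re{w_0}q_1\re{w_1}\cdots$ of $\A$, define for $k\le n$
\[
D_k(n)=\Post(\dn q_k,\,w[k,n)).
\]
Then $q_n\in D_{k'}(n)\subseteq D_k(n)$ whenever $k\le k'\le n$. We say that the run has a \emph{gap at $k$} if there are $k'>k$ and a finite set $E\subseteq Q$ that meets $D_k(n)\setminus D_{k'}(n)$ for every $n\ge k'$.

\begin{lem}\label{lem:cones}
No infinite run has a gap at every $k$.
\end{lem}

\begin{proof}
Suppose a run does. Set $k_0=0$, and let $k_{i+1}$ and $E_i$ witness the gap at $k_i$. By the pigeonhole principle we can choose successively infinite sets $N_0\supseteq N_1\supseteq\cdots$ of integers, with $\min N_i\ge k_{i+1}$, and states $p_i\in E_i$ such that
\[
p_i\in D_{k_i}(n)\setminus D_{k_{i+1}}(n)\qquad\text{for all }n\in N_i.
\]
Let $i<j$ and take $n\in N_j$. The downset $D_{k_{i+1}}(n)$ includes $D_{k_j}(n)$, so it contains $p_j$. It does not contain $p_i$. Thus $p_i\not\le p_j$ for all $i<j$, which is impossible in a wqo.
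\end{proof}

\subsection{Winning with a finite part}

A \emph{configuration of height $i$} is a tuple
\[
\gamma=(v,R,S_1,S_1',\dots,S_i,S_i')\in\Gamma_i:=V\times\D^{2i+1}.
\]
We write $R_\gamma$ for its component $R$. Configurations are ordered componentwise, with equality on $V$. As $V$ is finite, $\Gamma_i$ is a wqo. We write elements of $\Gamma_{i+1}$ as $(\gamma,S,S')$ with $\gamma\in\Gamma_i$.

Let $\pi$ be a finite path of $\G$ from $v$ to $v'$ with label $y$. The configuration $\gamma\cdot_F\pi$ is obtained by the replacements
\[
v\mapsto v',\quad R\mapsto\Post_F(R,y),\quad S_j\mapsto\Post_F(S_j,y),\quad
S_j'\mapsto\Post_F(S_j',y)\cup\Post^+_F(S_j,y).
\]
We write $\gamma\cdot\pi$ when $F=Q$. This operation is monotone in $\gamma$ and in $F$, and~\eqref{eq:paths} gives
\begin{equation}\label{eq:action}
(\gamma\cdot_F\pi)\cdot_F\pi'=\gamma\cdot_F(\pi\pi').
\end{equation}
We say that $F$ \emph{supports} a tuple if it contains a set of generators of each downset in the tuple. If $F$ supports $\gamma$, the empty path leaves $\gamma$ unchanged. If $e$ is an edge and $F$ supports both $\gamma$ and $\gamma\cdot e$, then $\gamma\cdot_F e=\gamma\cdot e$.

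Let $X\subseteq\Gamma_i$ be upward closed and let $F$ be finite. Eve \emph{$F$-wins} $(\gamma,X)$ if she has a strategy from the vertex of $\gamma$ all of whose plays satisfy at least one of the following:
\begin{enumerate}
\item[(a)] some finite prefix $\pi$ of the play has $\gamma\cdot_F\pi\in X$;
\item[(b)] the label of the play has an accepting run in $\A_F$ from a state of $R_\gamma\cap F$.
\end{enumerate}
This property is preserved when $\gamma$, $X$ or $F$ increases. Define
\[
\Win(X)=\{\gamma\in\Gamma_i\mid\text{Eve $F$-wins $(\gamma,X)$ for some finite }F\}.
\]
This set is upward closed, includes $X$, and is monotone in $X$. The next lemma says that Adam can stay outside it.

\begin{lem}\label{lem:trap}
Let $\gamma\notin\Win(X)$ have vertex $v$. If $v$ belongs to Adam, then $\gamma\cdot e\notin\Win(X)$ for some edge $e$ leaving $v$. If $v$ belongs to Eve, this holds for every edge leaving $v$.
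\end{lem}

\begin{proof}
Otherwise Eve can ensure that the first edge $e$ satisfies $\gamma\cdot e\in\Win(X)$. There are finitely many such edges. Choose a finite $F$ that supports $\gamma$ and, for each such $e$, supports $\gamma\cdot e$ and lets Eve $F$-win $(\gamma\cdot e,X)$. After the edge $e$, Eve follows the corresponding strategy. We have $\gamma\cdot_Fe=\gamma\cdot e$. If the rest of the play satisfies (a) for $\gamma\cdot e$, the whole play satisfies (a) for $\gamma$ by~\eqref{eq:action}. The same holds for (b) by~\eqref{eq:paths}. Hence $\gamma\in\Win(X)$, a contradiction.
\end{proof}

\subsection{Ranking sets of states}

Fix an upward closed $X\subseteq\Gamma_i$. For an upward closed $Y\subseteq\Gamma_i\times\D$, define
\begin{align*}
X\vee Y&=\{(\gamma,S,S')\in\Gamma_{i+1}\mid \gamma\in X,\text{ or }S'\ne\emptyset\text{ and }(\gamma,S')\in Y\},\\
\Phi_X(Y)&=\{(\gamma,S)\in\Gamma_i\times\D\mid(\gamma,S,\emptyset)\in\Win(X\vee Y)\}.
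\end{align*}
Both sets are upward closed, and $\Phi_X$ is monotone. The target $X\vee Y$ gives Eve one more way to win: she may reach $Y$ using only those descendants of $S$ that have passed through a marked transition. In particular,
\begin{equation}\label{eq:project}
(\gamma,S,S')\notin\Win(X\vee Y)\quad\Longrightarrow\quad\gamma\notin\Win(X).
\end{equation}

\begin{lem}\label{lem:gluing}
Suppose $Y=\Phi_X(Y)$. If $(\gamma,S)\in Y$ and $S\subseteq R_\gamma$, then $\gamma\in\Win(X)$.
\end{lem}

\begin{proof}
Let $B$ be a finite basis of $Y$. Choose a finite $F$ such that, for every $(\beta,T)\in B$, the set $F$ supports $(\beta,T)$ and Eve $F$-wins $((\beta,T,\emptyset),X\vee Y)$. We show that she $F$-wins $(\gamma,X)$.

Eve plays in phases. At the start of phase $m$, after a path $\pi_m$, she holds a pair $(\beta_m,T_m)\in B$ such that
\begin{equation}\label{eq:phase}
\beta_m\le\gamma\cdot_F\pi_m.
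\end{equation}
Initially she takes $(\beta_0,T_0)\le(\gamma,S)$. Then~\eqref{eq:phase} holds because $F$ supports $\beta_0$.

In phase $m$ she follows her strategy for $(\beta_m,T_m,\emptyset)$. The phase ends as soon as the path $\sigma$ played during it satisfies
\[
(\beta,T,T'):=(\beta_m,T_m,\emptyset)\cdot_F\sigma\in X\vee Y.
\]
By~\eqref{eq:action} and~\eqref{eq:phase}, we then have $\beta\le\gamma\cdot_F(\pi_m\sigma)$. If $\beta\in X$, the play satisfies (a), and Eve continues arbitrarily. Otherwise $T'\neq\emptyset$ and $(\beta,T')\in Y$. She picks $(\beta_{m+1},T_{m+1})\in B$ below $(\beta,T')$ and starts the next phase, which preserves~\eqref{eq:phase}. In this case, with $y_m$ the label of $\sigma$,
\[
T_{m+1}\subseteq T'=\Post_F^+(T_m,y_m).
\]
Since $T'$ is nonempty, so are $T_m$ and $y_m$.

Suppose phase $m$ never ends. Then its label has an accepting run in $\A_F$ from a state of $R_{\beta_m}\cap F$. By~\eqref{eq:phase} and~\eqref{eq:paths}, this state is reached in $\A_F$ from $R_\gamma\cap F$ on the label of $\pi_m$. So the play satisfies (b).

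Suppose there are infinitely many phases. The sets $T_m\cap F$ are finite and nonempty. By~\eqref{eq:paths}, each state of $T_{m+1}\cap F$ is reached from a state of $T_m\cap F$ by a path of $\A_F$ that is labelled $y_m$ and contains a marked transition. K\"onig's lemma gives an accepting run of $\A_F$ on $y_0y_1\cdots$ from a state of $T_0\cap F$. As $T_0\subseteq S\subseteq R_\gamma$, the play again satisfies (b).
\end{proof}

Define a decreasing sequence of upward closed sets, indexed by ordinals:
\[
Y^X_0=\Gamma_i\times\D,\qquad Y^X_{\alpha+1}=\Phi_X(Y^X_\alpha),\qquad
Y^X_\lambda=\bigcap_{\alpha<\lambda}Y^X_\alpha\quad\text{for limit }\lambda.
\]
It reaches a fixed point of $\Phi_X$. Let $\gamma\notin\Win(X)$ and $S\subseteq R_\gamma$. By Lemma~\ref{lem:gluing}, the pair $(\gamma,S)$ is not in this fixed point. So there is a unique $\alpha$ with $(\gamma,S)\in Y^X_\alpha\setminus Y^X_{\alpha+1}$, which we call the \emph{$X$-rank} of $(\gamma,S)$. It satisfies
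\begin{equation}\label{eq:rank}
(\gamma,S)\in Y_\alpha^X\qquad\text{and}\qquad(\gamma,S,\emptyset)\notin\Win(X\vee Y^X_\alpha).
\end{equation}

\subsection{From ranks to a strategy for Adam}\label{sec:adam}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that (i) fails. Then $(v_0,\dn q_0)\notin\Win(\emptyset)$. Indeed, we may always add $q_0$ to $F$, and a run of $\A_F$ from a state below $q_0$ can then be started from $q_0$.

\paragraph{Sources.}
Let $w$ denote the label of the play being built. A \emph{source} is a pair $(k,q)$ such that $\A$ has a path labelled $w[0,k)$ from $q_0$ to $q$. There are finitely many sources for each $k$, and they are known after $k$ moves. If there is none for some $k$, Adam has won and continues arbitrarily, so we assume that this does not happen.

Adam numbers the sources $1,2,\dots$ as they appear. After $n$ moves he knows at least the first $n$ of them. The \emph{descendant set} of $(k,q)$ at time $n\ge k$ is $\Post(\dn q,w[k,n))$.

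\paragraph{The stack.}
Adam maintains a configuration $\gamma=(v,R,S_1,S'_1,\dots,S_i,S_i')$ of varying height $i$, together with ordinals $\alpha_1,\dots,\alpha_i$. We call $(S_j,S_j',\alpha_j)$ the \emph{$j$-th level}, and write $\gamma^j$ for the truncation of $\gamma$ to height $j$. The ordinals determine the sets
\[
X_0=\emptyset,\qquad Z_j=Y^{X_{j-1}}_{\alpha_j},\qquad X_j=X_{j-1}\vee Z_j.
\]
At time $n$, the vertex $v$ is the current vertex, $R=\Post(\dn q_0,w[0,n))$, and $S_j$ is the descendant set of the $j$-th source. Moreover, the following invariants hold:
\begin{enumerate}
\item[(I1)] $\gamma^j\notin\Win(X_j)$ for $0\le j\le i$;
\item[(I2)] $(\gamma^{j-1},S_j)\in Z_j$ for $1\le j\le i$.
\end{enumerate}
Initially $i=0$ and $\gamma=(v_0,\dn q_0)$. Each round has two steps.

\emph{Move.} If $v$ belongs to Adam, he picks an edge $e$ with $\gamma\cdot e\notin\Win(X_i)$, which exists by Lemma~\ref{lem:trap}. If $v$ belongs to Eve, any edge $e$ she picks has this property. Adam replaces $\gamma$ by $\gamma\cdot e$. By~\eqref{eq:project}, invariant (I1) still holds for all $j\le i$.

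\emph{Install.} Let $j$ be the least index at which (I2) now fails, or $j=i+1$ if there is none. Adam deletes all levels numbered $j$ or more and installs a new $j$-th level. In it, $S_j$ is the descendant set of the $j$-th source, $S_j'=\emptyset$, and $\alpha_j$ is the $X_{j-1}$-rank of $(\gamma^{j-1},S_j)$.

The $j$-th source is known at this point, because the height grows by at most one per round. The rank is defined because $\gamma^{j-1}\notin\Win(X_{j-1})$ and $S_j\subseteq R$. By~\eqref{eq:rank}, both invariants hold again.

\paragraph{Every level stabilises.}
Fix a play of this strategy. We show by induction on $j$ that level $j$ is eventually installed and never deleted again. Suppose this has happened for all smaller levels. From then on $X_{j-1}$ is fixed, and level $j$ is present at the end of every later round. It is replaced only when $(\gamma^{j-1},S_j)\notin Y^{X_{j-1}}_{\alpha_j}$. The new rank is then strictly smaller than $\alpha_j$, so this happens finitely often.

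\paragraph{No run is accepting.}
Suppose that $q_0\re{w_0}q_1\re{w_1}\cdots$ is an accepting run of $\A$ on the label of the play. We show that it has a gap at every $k$, contradicting Lemma~\ref{lem:cones}.

Let $j$ be the number of the source $(k,q_k)$. Let $\ell\ge k$ be the time at which level $j$ is last installed, and let $Z$ be the final value of $Z_j$. At every time $n\ge\ell$ we have
\[
S_j=D_k(n)\qquad\text{and}\qquad S_j'=\Post^+(D_k(\ell),w[\ell,n)).
\]
Choose $k'>\ell$ such that the run takes a marked transition between times $\ell$ and $k'$. Let $B$ be a finite basis of $Z$, and let $E$ be a finite set containing generators of $T$ for each $(\beta,T)\in B$.

Consider any time $n\ge k'$. Since $q_\ell\in D_k(\ell)$, the choice of $k'$ gives $\emptyset\ne D_{k'}(n)\subseteq S_j'$. By (I1) we have $\gamma^j\notin X_{j-1}\vee Z$, and therefore $(\gamma^{j-1},S'_j)\notin Z$. Using (I2) and the upward closure of $Z$, we get
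\[
(\gamma^{j-1},D_k(n))\in Z\qquad\text{and}\qquad(\gamma^{j-1},D_{k'}(n))\notin Z.
\]
Take $(\beta,T)\in B$ below the first pair. It is not below the second, so $T\subseteq D_k(n)$ and $T\not\subseteq D_{k'}(n)$. Hence $E$ meets $D_k(n)\setminus D_{k'}(n)$, and the run has a gap at $k$.

Thus the label of the play is not in $L(\A)$, and (ii) holds.
\end{proof}

\section{Examples and applications}\label{sec:examples}

Throughout this section $C$ is finite.

\subsection{Synthesis and regular subsets}

Call a well-structured automaton \emph{effective} if its states can be enumerated, its order is decidable, and the list of transitions leaving a state, with their marks, is computable. B\"uchi VASS, nets with resets or transfers, and lossy channel systems are effective.

\begin{cor}\label{cor:algorithm}
There is a procedure which, given a finite game and an effective well-structured automaton $\A$, halts if and only if Eve wins for $L(\A)$. When it halts, it outputs a finite-memory winning strategy.
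\end{cor}

\begin{proof}
Enumerate the finite sets $F$, compute $\A_F$, and solve the resulting $\omega$-regular game by~\cite{BL69}. Stop when Eve wins. Theorem~\ref{thm:main} gives correctness.
\end{proof}

Let $\G_C$ be the game with a single vertex, owned by Adam, and a loop of each colour. Eve wins it exactly when $L(\A)=C^\omega$. This problem is undecidable for B\"uchi VASS with one counter~\cite{BGHH17}. So no decision procedure exists, and there is no computable bound on the counter values needed in $F$. On the other hand, Corollary~\ref{cor:algorithm} shows that the problem, whose definition is $\Pi^1_2$, is recursively enumerable. By comparison, inclusion between two B\"uchi VASS is $\Pi^1_2$-complete~\cite{FS21}.

\begin{cor}\label{cor:regular}
Let $\A$ be well-structured and let $K\subseteq L(\A)$ be $\omega$-regular. Then $K\subseteq L(\A_F)$ for some finite $F$. In particular, if $L(\A)$ is $\omega$-regular, it is the language of a finite part of $\A$.
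\end{cor}

\begin{proof}
Add to $\A$ a disjoint finite automaton for $C^\omega\setminus K$, and a fresh initial state with the outgoing transitions of both initial states. Each added state is comparable only to itself. The resulting automaton is well-structured and accepts every word. By Theorem~\ref{thm:main} applied to $\G_C$, so does its part on some finite set $F'$. An accepting run on a word of $K$ cannot enter the automaton for the complement. Hence $F=(F'\cap Q)\cup\{q_0\}$ works.
\end{proof}

\subsection{Prefix-independent objectives}

\begin{lem}\label{lem:sum}
Let $L_0,L_1,\dots$ be prefix-independent $\omega$-regular objectives. Their union is recognised by a well-structured automaton $\A$ such that, for each finite $F$, the language $L(\A_F)$ is included in $L_0\cup\dots\cup L_N$ for some $N$.
\end{lem}

\begin{proof}
Take finite automata for the $L_n$, with disjoint state sets $Q_n$ and all states reachable. By prefix-independence, every word accepted from a state of $Q_n$ belongs to $L_n$.

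Order each $Q_n$ by equality. For $m<n$, place $Q_m$ below $Q_n$, and add marked transitions of every colour from each state of $Q_n$ to each state of $Q_m$. Add a chain $t_0<t_1<\cdots$ of states incomparable with the others, where $t_0$ is initial. From $t_k$, add unmarked transitions of every colour to $t_{k+1}$ and to all states of $Q_0\cup\dots\cup Q_k$. This automaton is well-structured.

It accepts each word of $L_n$ by entering $Q_n$ late enough. Conversely, an accepting run of $\A$ or of $\A_F$ eventually stays in a single $Q_n$, so its label belongs to $L_n$. A finite $F$ meets only finitely many of the $Q_n$.
\end{proof}

\begin{thm}[Compactness]\label{thm:compact}
Let $K_0,K_1,\dots$ be prefix-independent $\omega$-regular objectives and $\G$ a finite game. If Eve wins $\G$ for $K_0\cap\dots\cap K_N$ for every $N$, then she wins $\G$ for $\bigcap_nK_n$.
\end{thm}

\begin{proof}
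Apply Lemma~\ref{lem:sum} to the complements of the $K_n$, and then Theorem~\ref{thm:main} with the players exchanged. The hypothesis excludes (i), and (ii) is the conclusion.
\end{proof}

Prefix-independence is needed, as the objectives $K_n=a^na^*b\,C^\omega$ show.

Lemma~\ref{lem:sum} also gives a converse to Corollary~\ref{cor:memory}. It parallels the completeness theorem of Ohlmann and Skrzypczak for positional objectives~\cite{OS26}.

\begin{cor}
For a prefix-independent objective $W$, the following are equivalent.
\begin{enumerate}
\item[(i)] Eve has a finite-memory winning strategy in every finite game that she wins for $W$.
\item[(ii)] There is a well-structured $W'\subseteq W$ for which Eve wins the same finite games as for $W$.
\end{enumerate}
\end{cor}

\begin{proof}
Corollary~\ref{cor:memory} shows that (ii) implies (i). For the converse, consider the finite graphs $H$ all of whose infinite paths have labels in $W$. There are countably many up to isomorphism. For each, let $L_H$ be the set of words with a suffix that labels a path of $H$. It is a prefix-independent $\omega$-regular subset of $W$. By Lemma~\ref{lem:sum}, the union $W'$ of the $L_H$ is well-structured. The reachable part of a finite winning strategy for $W$ is one of the graphs $H$, so that strategy wins for $W'$.
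\end{proof}

\subsection{Monotone graphs}

The graphs of~\cite{CO25a} have no acceptance condition and are usually infinitely branching. An ordered graph is \emph{monotone} if its edges are preserved by raising the source and lowering the target. In this subsection we allow vertices with no outgoing edge.

Write $\Down(U)$ for the set of all downsets of $U$, ordered by inclusion. We use standard facts on better-quasi-orders (bqos), for which see~\cite{Peq17}. Every bqo is a wqo. Well-founded orders of finite width are bqos. Finite products of bqos are bqos, and $\Down(U)$ is a bqo if $U$ is.

\begin{prop}\label{prop:graphs}
Let $U$ be a countable monotone graph ordered by a bqo, and let $u_0$ be a vertex. The set of labels of infinite paths from $u_0$ is well-structured.
\end{prop}

\begin{proof}
For $J\in\Down(U)$ and $y\in C^+$, let $Jy$ be the downset of endpoints of paths labelled $y$ from $J$. Let $\langle J\rangle$ be the family of downsets included in $\dn u$ for some $u\in J$. For $\I\in\Down(\Down(U))$, let $\I c$ be the family of downsets included in $Jc$ for some $J\in\I$. Enumerate the vertices as $x_0,x_1,\dots$, and define the increasing finite sets
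\[
\mathcal E_m=\{(\dn x_i)y\mid i\le m,\ 1\le|y|\le m\}.
\]

The automaton has the wqo $\Down(\Down(U))\times\N$ as its state set, and $(\langle\dn u_0\rangle,0)$ as its initial state. On a colour $c$, the state $(\I,m)$ has a transition to $(\I c,m+1)$. It also has a marked transition to $(\langle J\rangle,m+1)$ for each $J\in\I c\cap\mathcal E_{m+1}$. This automaton is finitely branching and monotone.

Consider an accepting run. Let $J_0=\dn u_0$, let $J_1,J_2,\dots$ be the downsets chosen at its marked transitions, and let $y_0y_1\cdots$ be the corresponding factorisation of the input. For each $i$ there is $z_i\in J_i$ with $J_{i+1}\subseteq(\dn z_i)y_i$. By monotonicity, $U$ has a path labelled $y_i$ from $z_i$ to $z_{i+1}$. As $z_0\le u_0$, the input labels a path from $u_0$.

Conversely, let $u_0\re{w_0}u_1\re{w_1}\cdots$ be a path. Suppose the automaton is in state $(\langle J\rangle,k)$ at time $k$, with $u_k\in J$. For large enough $n$, the downset $J'=(\dn u_k)w[k,n)$ belongs to $\mathcal E_n$. The automaton can therefore enter $(\langle J'\rangle,n)$ at time $n$ by a marked transition, and $u_n\in J'$. Repeating this gives an accepting run.
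\end{proof}

By~\cite[Theorem~3.1]{CO25a}, an objective $W$ with finite $\varepsilon$-memory has the following property, which is all we need of that notion. Every tree whose branches have labels in $W$ maps, preserving edges, into a well-founded monotone graph of finite width, in such a way that all infinite paths from the image of the root have labels in $W$.

\begin{cor}\label{cor:analytic}
Every analytic objective with finite $\varepsilon$-memory is well-structured.
\end{cor}

\begin{proof}
We may assume $W\ne\emptyset$. Write $W$ as the projection of a closed subset of $(C\times\N)^\omega$. The prefixes of this closed set form a countable tree whose branches have exactly the words of $W$ as labels. Map this tree into a graph as above, and restrict the graph to the image. The result is countable, monotone and ordered by a bqo. The infinite paths from the image of the root have exactly the labels in $W$, so Proposition~\ref{prop:graphs} applies.
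\end{proof}

\section{Counterexamples}\label{sec:counter}

\subsection{Limits of the main theorem}

Let $C=\{a,b\}$. In the first three examples every transition is marked.

\paragraph{The order must be a wqo.}
Take an infinite path labelled by a word that is not ultimately periodic, and view it as an automaton ordered by equality. Eve wins the game in which she chooses every letter, but not with finite memory.

\paragraph{The automaton must be finitely branching.}
Take the states $\N$ with their usual order, and states $q_0,r,\top$ comparable only to themselves. The transitions are, for all $n\in\N$,
\[
q_0\re a n,\quad q_0\re a r,\quad q_0\re b\top,\quad n+1\re a n,\quad n\re b\top,\quad r\re a r,\quad \top\re{a,b}\top.
\]
This automaton is monotone and accepts every word. Each finite part rejects $a^kb^\omega$ for large $k$. So both alternatives of Theorem~\ref{thm:main} fail in $\G_C$.

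\paragraph{The game must be finite.}
Take one counter, incremented by $a$ and decremented by $b$. The word $ab\,a^2b^2a^3b^3\cdots$ is accepted by this automaton but by no finite part. Both alternatives fail in the game consisting of one path with this label.

\paragraph{Adam may need infinite memory.}
Let $L_n$ be the set of words with finitely many occurrences of factors $ba^mb$ with $m>n$. By Lemma~\ref{lem:sum}, $W=\bigcup_nL_n$ is well-structured. Adam wins $\G_C$ by playing $ab\,a^2b\,a^3b\cdots$. Every finite strategy has an ultimately periodic play, and all ultimately periodic words belong to $W$.

\subsection{Locally finite memory is not closed under intersection}

The conjecture of~\cite[Section~6.2]{CO25a} is stated for arbitrary sets of colours. In that generality it fails.

\begin{prop}\label{prop:intersection}
There are objectives $W_1,W_2$ over a countable set of colours such that Eve needs at most five states per vertex for each of them, while $W_1\cap W_2$ does not have locally finite memory.
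\end{prop}

\begin{proof}
Let $C=\N\sqcup\N^2\sqcup\{a_1,a_2\}$. Let $W_i$ be the set of words that do not start with three letters $k\,(k_1,k_2)\,a_i$ such that $k=k_i$.

Consider a game that Eve wins for $W_i$. Call a vertex \emph{safe} if she can ensure that the next letter is not $a_i$. Call an edge \emph{bad for $k$} if it has a colour $(k_1,k_2)$ with $k_i=k$ and leads to an unsafe vertex. Each edge is bad for at most one $k$. At each of her vertices, Eve fixes an edge. If it is bad for some $k$, she also fixes a second edge that is not bad for this $k$, when one exists.

In the first step she follows a winning strategy. If the first letter is not in $\N$, she has won. Otherwise let it be $k$, and let $v$ be the vertex reached. If $v$ belongs to Adam, no edge leaving it is bad for $k$. If $v$ belongs to Eve, one of her fixed edges is not bad for $k$, and one bit tells her which. In the third step she avoids $a_i$ if the vertex is safe. This strategy wins. Over each vertex it uses at most one state for the first step, two for the second, one for the third and one for all later steps.

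Now consider the following game. Adam moves to a vertex $v_1$ by any colour $k\in\N$. He then plays any pair $(k_1,k_2)$ with $k_1\ne k_2$, after which Eve plays $a_1$ or $a_2$ and the play enters a loop. Eve wins for $W_1\cap W_2$ by choosing $i$ with $k_i\ne k$.

In a strategy with finitely many states over $v_1$, two distinct colours $k_1,k_2$ lead to the same state. From that state, the strategy has a path labelled $(k_1,k_2)\,a_i$ for some $i$. So it has a play starting with $k_i\,(k_1,k_2)\,a_i$, and it is not winning.
\end{proof}

\section{Closure properties}\label{sec:closure}

\subsection{Unions, intersections and projections}

Having finite memory over finite games is not preserved by intersection, as mean-payoff parity games show~\cite{CHJ05}. Well-structured objectives behave better. A \emph{projection} of an objective is its image under a map between finite sets of colours, applied letter by letter.

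\begin{prop}
Well-structured objectives are closed under finite unions, finite intersections and projections.
\end{prop}

\begin{proof}
For a union, take the disjoint union of the automata with a fresh initial state, as in Corollary~\ref{cor:regular}. For a projection, rename the colours of the transitions.

For an intersection, take the states $Q_1\times Q_2\times\{1,2\}$, with equality on the last component. A transition consists of a transition of each automaton on the same colour. It may leave the last component $i$ unchanged, and is then unmarked. If the transition of the $i$-th automaton is marked, it may also change the last component, and is then marked.

All three constructions preserve the wqo, finite branching and monotonicity.
\end{proof}

Together with Corollaries~\ref{cor:memory} and~\ref{cor:analytic}, this gives the following. No prefix-independence is assumed.

\begin{cor}
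Over finite sets of colours, let $W$ be obtained by finite unions, finite intersections and projections from well-structured objectives and analytic objectives with finite $\varepsilon$-memory. Then finite games with objective $W$ are determined, and Eve needs only finite memory to win them.
\end{cor}

\subsection{Intersections with a neutral letter}

We return to arbitrary games and arbitrary sets of colours. A letter $e$ is \emph{neutral} for $W$ if inserting or deleting it does not affect membership in $W$. We use only the consequence
\[
c_0c_1c_2\cdots\in W\iff c_0\,e\,c_1\,e\,c_2\,e\cdots\in W.
\]
Under this hypothesis, the conjecture refuted in Proposition~\ref{prop:intersection} becomes true. The auxiliary game in the proof is a variant of the one used in~\cite{Ohl23,CO25a}.

\begin{thm}\label{thm:intersection}
If $W_1$ and $W_2$ have locally finite memory and a common neutral letter, then $W_1\cap W_2$ has locally finite memory.
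\end{thm}

\begin{proof}
Let $\Sigma$ be a winning strategy for $W_1\cap W_2$ in a game $\G$. Define a game $\mathcal H$ in which Adam owns the states of $\Sigma$ and Eve owns the nonempty sets $A$ of such states. There is an edge $s\re cA$ whenever $\Sigma$ has an edge $s\re cs'$ with $s'\in A$. There is an edge $A\re es'$ for each $s'\in A$. The initial vertex is the initial state of $\Sigma$.

Eve wins $\mathcal H$ for each $W_i$ by answering $s\re cA$ with a $c$-successor of $s$. Let $\Sigma_i$ be a locally finite winning strategy for $W_i$ in $\mathcal H$.

A \emph{pair over $s$} is a pair $x=(x_1,x_2)$ in which each $x_i$ is a state of $\Sigma_i$ over $s$. There are finitely many pairs over each $s$. Fix a vertex $v$ of $\G$. A \emph{request at $v$} is a triple $(x,c,s')$ such that $x$ is a pair over some $s$, the strategy $\Sigma$ has an edge $s\re cs'$, and $s'$ lies over $v$. A state $t$ of $\Sigma$ over $v$ \emph{serves} this request if, for both $i$, there is a path labelled $ce$ in $\Sigma_i$ from $x_i$ to a state over $t$.

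We claim that some finite set $B_v$ of states over $v$ serves all requests at $v$. Otherwise we can choose requests $(x^n,c^n,s^n)$ for $n\in\N$ such that $s^m$ does not serve the $n$-th request whenever $m<n$. By Ramsey's theorem we may pass to a subsequence in which the same index $i$ fails for all $m<n$.

Let $A=\{s^n\mid n\in\N\}$. The strategy $\Sigma_i$ has finitely many states over $A$. Choose one outgoing edge from each. The targets of these edges lie over $s^0,\dots,s^N$ for some $N$. For $n>N$, Adam's edge of colour $c^n$ towards $A$ lifts to an edge leaving $x_i^n$. Following it by a chosen edge gives a path labelled $c^ne$ from $x^n_i$ to a state over some $s^m$ with $m<n$. This contradiction proves the claim.

We now define a strategy in $\G$. Its states over $v$ are the pairs over elements of $B_v$. We add the pair of initial states of $\Sigma_1$ and $\Sigma_2$ as the initial state over $v_0$. For each state $x$ and each request $(x,c,s')$ at a vertex $v$, take $t\in B_v$ serving it. Add an edge $x\re cy$, where $y$ is the pair over $t$ formed by the endpoints of the two paths labelled $ce$.

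This is a strategy because $\Sigma$ is one, and it is locally finite. A path labelled $c_0c_1\cdots$ from its initial state gives a path labelled $c_0ec_1e\cdots$ from the initial state of each $\Sigma_i$. Hence its label belongs to $W_1\cap W_2$.
\end{proof}

\section{Conclusion}

Over finite games, determinacy and Eve's finite memory extend from finite B\"uchi automata to all well-structured ones. What is lost from the theorem of B\"uchi and Landweber is finite memory for Adam, and the ability to recognise algorithmically that he wins. Neither loss can be avoided.

\paragraph{Possible applications.}
To prove that an objective has finite memory over finite games, it is now enough to give a well-structured automaton for it, and this automaton may guess freely. For synthesis, Theorem~\ref{thm:main} shows that capping the counters or channels of a specification, and raising the cap until a controller is found, is a complete method.

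\paragraph{Open questions.}
Our main theorem is restricted to finite games, whereas universal graphs give memory bounds in all games. We do not know whether every well-structured objective has locally finite memory. In an infinite game the finite bases used in Section~\ref{sec:adam} depend on the vertex, so Lemma~\ref{lem:cones} no longer applies. We also do not know whether the neutral letter in Theorem~\ref{thm:intersection} can be dispensed with when $C$ is finite.

\end{document}
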